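\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\TL}{\operatorname{TL}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Zd}{\mathbb{Z}[\delta]}
\newcommand{\PG}{\mathcal{P}(\Gamma)}
\newcommand{\DG}{\mathbb{D}(\Gamma)}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Diagrammatic representations in arbitrary type]{Diagrammatic representations of generalized Temperley--Lieb algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be any Coxeter graph. We construct an algebra of curves, drawn on the product of $\Gamma$ with an interval and taken modulo local relations, and we prove that it is isomorphic over $\Zd$ to the generalized Temperley--Lieb algebra $\TL(\Gamma)$. The monomial basis corresponds to an explicit set of admissible diagrams. This extends to every type, and in particular to every affine type, the realization obtained by Biagioli, Fatabbi and Sasso in types $\widetilde D$ and $\widetilde B$. For trees we determine exactly when our diagrams need to record vertical positions. We also disprove Green's conjecture that every $\TL(\Gamma)$ has a generalized Jones trace.
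\end{abstract}

\maketitle

\section*{Introduction}

The Temperley--Lieb algebra \cite{TL} can be described by generators and relations, as in the work of Jones \cite{Jones}, or by noncrossing matchings, as in the work of Kauffman \cite{Kauffman}. Graham \cite{Graham} extended the first description to every Coxeter graph $\Gamma$. His algebra $\TL(\Gamma)$ has a monomial basis indexed by the set $\FC(\Gamma)$ of fully commutative elements. The second description has been extended one family at a time. Green treated types $B$, $D$ and $H$ in \cite{GreenBD,GreenH}, and in \cite{GreenE} he proved that tom Dieck's calculus \cite{tD} is faithful for the whole series $E_n$, which contains $\widetilde E_8$; see also the thesis \cite{Ford}. Type $\widetilde A$ is due to Fan and Green \cite{FG}, type $\widetilde C$ to Ernst \cite{Ernst}, and types $\widetilde D$ and $\widetilde B$ to Biagioli, Fatabbi and Sasso \cite{BFS}. Representations for other graphs were constructed by Martin \cite{Martin}. To our knowledge, no faithful calculus was known for a general graph, or even in types $\widetilde E_6$, $\widetilde E_7$ and $\widetilde G_2$.
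\smallskip

Here we treat all graphs at once. We define a diagram algebra $\DG$, and our main result, Theorem~\ref{main}, states that \emph{for every Coxeter graph $\Gamma$ the $\Zd$-algebras $\TL(\Gamma)$ and $\DG$ are isomorphic, by a map that sends the monomial basis onto the set of admissible diagrams}. The graph may have any number of branch points and cycles, and any labels.
\smallskip

The diagrams are drawn on a book, made of rectangular pages glued along vertical spines. Spines are needed only at branch points and at the ends of labeled edges (and one is needed in type $\widetilde A$), so an affine graph requires at most four. Away from the spines the rules are isotopy and the removal of loops. For instance, in types $\widetilde E_6$ and $\widetilde E_7$ we obtain undecorated curves on a book with three pages, modulo two moves that remove arcs returning to the spine. In general some information about vertical positions has to be kept. This idea comes from Ernst \cite{Ernst} and from the strips of \cite{BFS}; here it takes the form of a single inequality.
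\smallskip

The proofs of faithfulness in types $\widetilde B$, $\widetilde C$ and $\widetilde D$ rest on classifications of fully commutative heaps \cite{BCF,BFS} or of elements that are irreducible under star operations \cite{Ernst,BCS}. We use no classification. We construct the inverse map directly, by slicing a diagram horizontally, and we show that the result does not depend on the slicing by a tensor product argument of the kind familiar from Jones's basic construction \cite{Jones}.
\smallskip

Section~\ref{sec:fc} collects the results we use. Sections~\ref{sec:diagrams} and~\ref{sec:adm} define $\DG$ and the admissible diagrams. Section~\ref{sec:slice} studies slicings, and Section~\ref{sec:iso} proves the isomorphism. Section~\ref{sec:affine} deals with trees and with the exceptional affine types. Section~\ref{sec:further} discusses Jones traces and gives a counterexample to a conjecture of Green \cite{GreenTrace}.

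\section{Fully commutative elements and generalized Temperley--Lieb algebras}\label{sec:fc}

Let $(W,S)$ be a Coxeter system with $S$ finite, Coxeter matrix $(m_{st})$ and graph $\Gamma$. Write $[s,t]_k$ for the alternating word $sts\cdots$ with $k$ letters. We call a word \emph{obstructed} if some word in its commutation class has a factor $ss$, or a factor $[s,t]_{m_{st}}$ with $3\le m_{st}<\infty$. By Tits's word theorem \cite[Theorem 3.3.1]{BB} and \cite[Proposition 2.1]{Stem1}, the unobstructed words are exactly the reduced expressions of the elements of $\FC(\Gamma)$. For a word $\mathbf u=s_1\cdots s_k$ we write $b_{\mathbf u}=b_{s_1}\cdots b_{s_k}$.

\begin{Definition}[see {\cite[Proposition 2.6]{GreenStar}}]
$\TL(\Gamma)$ is the unital $\Zd$-algebra with generators $b_s$, $s\in S$, and relations
\begin{enumerate}
\item[(t1)] $b_s^2=\delta b_s$;
\item[(t2)] $b_sb_t=b_tb_s$ if $m_{st}=2$;
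\item[(t3)] $\sum_{0\le j<m/2}(-1)^j\binom{m-1-j}{j}\,b_{[s,t]_{m-2j}}=0$ if $3\le m=m_{st}<\infty$.
\end{enumerate}
\end{Definition}

For $m=3$ the last relation is $b_sb_tb_s=b_s$. For $w\in\FC(\Gamma)$ put $b_w=b_{\mathbf w}$, where $\mathbf w$ is any reduced expression of $w$.

\begin{Theorem}[{\cite[Theorem 6.2]{Graham}, \cite[Proposition 2.4]{GreenStar}}]\label{graham}
The elements $b_w$, $w\in\FC(\Gamma)$, form a basis of $\TL(\Gamma)$.
\end{Theorem}

\begin{Remark}\label{letters}
The cited results are stated over $\mathbb Z[v^{\pm1}]$, with $\delta=v+v^{-1}$, and they imply independence over $\Zd$. Spanning holds over $\Zd$ because, after commutations, the relations replace an obstructed word by a combination of proper subwords. The same rewriting shows that if $b_w$ appears in the expansion of $b_{\mathbf u}$, then no letter occurs more often in $w$ than in $\mathbf u$.
\end{Remark}

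An \emph{ordinary $(c,c')$-diagram} is a noncrossing perfect matching of $c$ nodes on the north face and $c'$ nodes on the south face of a rectangle. Products are formed by placing the left factor on top and replacing each loop by $\delta$. We use two classical facts \cite{Jones,Kauffman}.
\begin{enumerate}
\item[(K1)] The ordinary $(N,N)$-diagrams form a basis of an algebra $T_N\cong\TL(A_{N-1})$. The $i$-th generator is the diagram $E_i$ that joins nodes $i$ and $i+1$ on each face and has all its other arcs vertical.
\item[(K2)] Each such diagram is a product of generators in which $E_1$ occurs at most once. The same is true with $E_{N-1}$ in place of $E_1$.
\end{enumerate}

\section{Diagrams on a book}\label{sec:diagrams}

A vertex of $\Gamma$ is \emph{singular} if it has degree at least $3$ or lies on an edge with label at least $4$. Fix a set $C\subseteq S$, the \emph{core}, that contains all singular vertices and meets every cycle. When $\Gamma$ is connected and is not an unlabeled cycle, the singular vertices suffice.

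Every component of $\Gamma\setminus C$ is an unlabeled path $p_1,\dots,p_{N-1}$, with $N\ge2$. It is joined to $C$ by at most two edges, both unlabeled, which we write as $p_0p_1$ and $p_{N-1}p_N$. Either may be absent, and $p_0=p_N$ is possible when $N\ge3$. To this component we attach a \emph{page} $P$ of \emph{width} $N_P=N$: a rectangle with $N$ nodes on its north face and $N$ on its south face. To every edge $p_0p_1$ with both ends in $C$ we attach a page of width $1$.

For each $s\in C$ take a vertical segment, the \emph{spine} of $s$. Glue the left side of each page to the spine of $p_0$ and its right side to the spine of $p_N$, whenever these vertices exist. The result is the \emph{book}. The sides glued to the spine of $s$ are the \emph{sides at $s$}; there is one for each edge of $\Gamma$ at $s$.

\begin{Definition}
A \emph{concrete diagram} consists of the following data.
\begin{enumerate}
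\item Finitely many points of the spines, called \emph{marks}, at distinct heights. Only the order of the heights is recorded. Each mark has two \emph{ends}, just above and just below it on its spine.
\item On every page, a noncrossing perfect matching, by \emph{arcs}, of the nodes and of the ends lying on its sides. If both sides are glued to one spine, an end is counted once on each side.
\end{enumerate}
For a mark $x$ and a page $P$, let $\eps_P(x)\in\{0,1,2\}$ be the number of sides of $P$ that contain $x$. Let $c_P(x)$ be the number of arcs of $P$ with one endpoint higher than $x$ and the other lower. We require
\begin{equation}\tag{W}
c_P(x)+\eps_P(x)\le N_P\qquad\text{for all $x$ and $P$.}
\end{equation}
\end{Definition}

Thus every end sends one arc into each side at its spine, as in Dunwoody's patterns on $2$-complexes \cite{Dunwoody}. Counting the endpoints higher than $x$ shows that the two sides of (W) have the same parity. On a page of width $1$, condition (W) forces the matching: the arcs run from the north node to the south node through the marks of that page, in order of height.

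Two marks are \emph{linked} if they lie on the same spine, or if they lie on opposite sides of a page $P$ and more than $N_P-2$ arcs of $P$ separate them. In particular, marks on the spines of adjacent vertices are always linked.

Exchanging the heights of two unlinked marks $x,y$ of consecutive heights preserves (W). On a page containing both, $c_P(x)$ and $c_P(y)$ differ by one from the number of separating arcs, in either order. On a page containing only $x$, the number $c_P(x)$ does not change and $c_P(y)\le c_P(x)+\eps_P(x)$. On a page containing neither, nothing changes.

\begin{Definition}
A \emph{diagram} is a class of concrete diagrams under these exchanges. We denote by $\PG$ the free $\Zd$-module on the diagrams.
\end{Definition}

To multiply two diagrams, place the first on top of the second and replace by $\delta$ each loop formed in the interior of a page. An arc of the product that separates two points on the sides of one factor contains an arc of that factor separating them. Hence (W) is preserved and unlinked marks remain unlinked. So $\PG$ is an associative algebra, whose identity has no marks and only vertical arcs.

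We now define the \emph{simple diagrams}. For $p_i\notin C$, the diagram $D_{p_i}$ is $E_i$ on the page of $p_i$ and the identity elsewhere. For $s\in C$, the diagram $D_s$ has a single mark, on the spine of $s$. On each side at $s$, the upper end is joined to the nearest north node and the lower end to the nearest south node. All other arcs are vertical. We write $D_{\mathbf u}$ for the product in $\PG$ along a word $\mathbf u$.

\begin{Lemma}\label{free}
In $\PG$ the simple diagrams satisfy \textup{(t2)}, as well as all relations \textup{(t1)} and \textup{(t3)} that involve no vertex of $C$.
\end{Lemma}

\begin{proof}
The second assertion is (K1). If $m_{st}=2$, then $D_s$ and $D_t$ modify different vertical arcs of each page, so $D_sD_t$ and $D_tD_s$ have the same matchings. If moreover $s,t\in C$, the two marks are separated by exactly $N_P-2$ arcs on any common page $P$, so they can be exchanged.
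\end{proof}

A \emph{cap} is an arc joining the two ends of a mark on one side. A \emph{gap} is a pair $(x,x')$ of successive marks of one spine, with $x$ above $x'$. The gap is \emph{closed} on a side if an arc, called a \emph{closing arc}, joins the lower end of $x$ to the upper end of $x'$ on that side. Otherwise it is \emph{open} on that side. We impose three local relations on a concrete diagram $D$, always replacing loops by $\delta$.

\begin{enumerate}
\item[(r1)] Suppose that a mark $x$ has a cap. \emph{Erase} $x$, joining on every side the two arcs that arrive at its ends, and call the result $D'$. Then $D=\delta^{-1}D'$.
\smallskip
\item[(r2)] Suppose that a gap $(x,x')$ has marks of consecutive heights and is open on at most one of the $d$ sides at its spine. \emph{Fuse} the two marks: on every side join the arcs that arrive at the lower end of $x$ and at the upper end of $x'$, and regard the other two ends as those of a single mark. Call the result $D'$. Then $D=\delta^{1-d}D'$.
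\smallskip
\item[(r3)] Let $s,t\in C$ with $3\le m=m_{st}<\infty$. Suppose that $m$ marks of consecutive heights lie alternately on the spines of $s$ and $t$, starting with $s$, and that their $m-2$ gaps are closed on all sides outside the page $st$. On each of these sides, two \emph{outer} ends of these marks are not used by the closing arcs. Let $D^{(j)}$ be obtained by substituting the same configuration with $m-2j$ marks, keeping the arcs at the outer ends. (If no mark on $t$ remains, the two arcs at the outer ends on each such side at $t$ are joined.) Then
\[
\sum_{0\le j<m/2}(-1)^j\binom{m-1-j}{j}D^{(j)}=0 .
\]
\end{enumerate}
In (r1) and (r2) the caps and closing arcs concerned become loops, so all coefficients lie in $\Zd$. We check in Lemma~\ref{local} that all terms satisfy (W).

\begin{Definition}
$\DG$ is the quotient of $\PG$ by the two-sided ideal generated by the relations (r1)--(r3).
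\end{Definition}

\section{Admissible diagrams}\label{sec:adm}

Let $\prec$ be the partial order on the marks of a diagram generated by setting $x\prec y$ whenever $x,y$ are linked and $x$ is higher. Being linked is unaffected by exchanges, so $\prec$ is well defined. Any two linear extensions of a finite poset are connected by exchanges of adjacent incomparable elements. Hence, as for heaps \cite{Stem1}, the concrete representatives of a diagram correspond to the linear extensions of $\prec$.

\begin{Definition}
A diagram is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] There are no caps.
\item[(A2)] Every gap $(x,x')$ in which $x'$ covers $x$ is open on at least two sides.
\item[(A3)] For $s,t\in C$ with $3\le m_{st}<\infty$, no convex chain of $m_{st}$ marks, lying alternately on the spines of $s$ and $t$, has all its gaps closed on all sides outside the page $st$.
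\end{enumerate}
\end{Definition}

A chain occupies consecutive positions in some linear extension exactly when it is convex. So a diagram is admissible if and only if none of (r1)--(r3) applies to any of its representatives. Each relation expresses a diagram through diagrams with fewer marks, and induction gives the following.

\begin{Proposition}\label{span}
The admissible diagrams span $\DG$ over $\Zd$.
\end{Proposition}

\section{The slicing operation}\label{sec:slice}

Let $D$ be a concrete diagram whose marks $x_1,\dots,x_k$, from top to bottom, lie on the spines of $s_1,\dots,s_k$. On each page, \emph{level $i$} is the horizontal line at the height of $x_i$.

A drawing of a page is \emph{taut} if every arc meets every level transversally and at most once. Taut drawings exist: identify the page with a round disc, and draw both the arcs and the levels as chords. In a taut drawing, the matching determines which arcs cross each level and in which order. It therefore determines the pieces into which the levels cut the drawing.

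\begin{Definition}
A \emph{slicing} of $D$ is a sequence $Y_0,\dots,Y_k$ of diagrams without marks such that stacking gives, for some $a\ge0$,
\begin{equation}\label{slicing}
Y_0D_{s_1}Y_1\cdots D_{s_k}Y_k=\delta^aD
\end{equation}
as concrete diagrams.
\end{Definition}

\begin{Lemma}\label{exist}
Every concrete diagram has a slicing with the following properties.
\begin{enumerate}
\item If $x_i$ has a cap on a side, then the two south nodes of $Y_{i-1}$ nearest to that side are joined, and so are the corresponding north nodes of $Y_i$.
\item If a gap $(x_i,x_j)$ is closed on a side, then the nodes nearest to that side are joined by a vertical arc in each of $Y_i,\dots,Y_{j-1}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Draw each page $P$ tautly, so that level $i$ meets $c_P(x_i)$ arcs. Add $(N_P-\eps_P(x_i)-c_P(x_i))/2$ small disjoint circles centered on this level, away from the arcs and outside the discs cut off by caps and closing arcs. The level now has $N_P-\eps_P(x_i)$ crossing points, so a thin strip of the book around it is a copy of $D_{s_i}$. Let $Y_0,\dots,Y_k$ be the remaining pieces. At every level that it crosses, a cap or closing arc is the curve nearest to its side. This gives (1) and (2).
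\end{proof}

Let $T=\bigotimes_PT_{N_P}$ be the subalgebra of $\PG$ spanned by the diagrams without marks. For $s\in C$, let $T^s\subseteq T$ be spanned by those in which the nodes nearest to each side at $s$ are joined by a vertical arc. By (K1), $T^s$ is generated by the $D_q$ with $q\notin C$ and $m_{qs}=2$. In particular it commutes with $D_s$.

\begin{Lemma}\label{local}
After multiplication by a power of $\delta$, each relation \textup{(r1)--(r3)} has the form $A\rho B=0$. Here $A$ and $B$ are products of simple diagrams, and $\rho=0$ is a relation \textup{(t1)} or \textup{(t3)} written in the simple diagrams. In particular all its terms satisfy \textup{(W)}. Conversely, the simple diagrams satisfy \textup{(t1)--(t3)} in $\DG$.
\end{Lemma}

\begin{proof}
We use the slicing of Lemma~\ref{exist}. The three operations only modify the picture next to the marks involved, so they commute with stacking.

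(r1) Let $x_i$, on the spine of $s$, have a cap. By (W) the page of the cap has width at least $2$. Let $p\notin C$ be the neighbor of $s$ corresponding to the side of the cap. By Lemma~\ref{exist}(1), $Y_{i-1}D_p=\delta Y_{i-1}$ and $D_pY_i=\delta Y_i$. Hence $\delta^{a+2}D=AD_pD_sD_pB$. Erasing the mark turns $D_s$ into the identity, so the relation becomes $AD_pD_sD_pB=\delta^{-1}AD_p^2B=AD_pB$.

(r2) Let the gap be $(x_i,x_{i+1})$, on the spine of $s$. By Lemma~\ref{exist}(2), $Y_i$ has a vertical arc next to every side at $s$, with at most one exception. Remove these arcs and apply (K2). We find that either $Y_i\in T^s$, or $Y_i=Y'D_pY''$, where $p$ is adjacent to $s$ and $Y',Y''$ are products of generators of $T^s$. Thus $\delta^aD$ equals $AD_sD_sB$ or $AD_sD_pD_sB$. Fusing turns $D_sD_s$ into $\delta^dD_s$ and $D_sD_pD_s$ into $\delta^{d-1}D_s$. So the relation becomes $AD_s^2B=\delta AD_sB$ or $AD_sD_pD_sB=AD_sB$.

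(r3) Shift the indices so that the marks are $x_1,\dots,x_m$. For $1\le h\le m-2$ the piece $Y_h$ lies within the gap $(x_h,x_{h+2})$, so $Y_h\in T^{s_h}$ by Lemma~\ref{exist}(2). (On the page $st$ its only arc is vertical.) In the same way $Y_h\in T^{s_{h+1}}$ for $2\le h\le m-1$. We can therefore move $Y_1,\dots,Y_{m-2}$ above $x_1$, and $Y_{m-1}$ below $x_m$. This gives $\delta^aD=AD_{[s,t]_m}B$, and then $\delta^aD^{(j)}=AD_{[s,t]_{m-2j}}B$.

For the converse, apply the same computations to the diagrams $D_pD_sD_p$, $D_s^2$, $D_sD_pD_s$ and $D_{[s,t]_m}$ themselves. They give all the relations not covered by Lemma~\ref{free}.
\end{proof}

The next result is the main step of the proof. Put $R=\mathbb Z[\delta^{\pm1}]$ and $\TL_R(\Gamma)=R\otimes_{\Zd}\TL(\Gamma)$.

\begin{Proposition}\label{psi}
There is an algebra homomorphism $\Psi:\PG\to\TL_R(\Gamma)$ with $\Psi(D_s)=b_s$ for all $s\in S$. It factors through $\DG$.
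\end{Proposition}

\begin{proof}
We work over $R$. By (K1) there is a homomorphism $\psi:T\to\TL_R(\Gamma)$ with $\psi(D_p)=b_p$ for $p\notin C$. Given a slicing \eqref{slicing}, set
\begin{equation}\label{defpsi}
\Psi(D)=\delta^{-a}\,\psi(Y_0)\,b_{s_1}\psi(Y_1)\cdots b_{s_k}\psi(Y_k).
\end{equation}

\emph{Independence of the slicing.} Since $\psi(T^s)$ commutes with $b_s$, it suffices to show that
\[
\delta^{-a}\,Y_0\otimes\cdots\otimes Y_k\ \in\ T\otimes_{T^{s_1}}T\otimes_{T^{s_2}}\cdots\otimes_{T^{s_k}}T
\]
depends only on the concrete diagram $D$. This module is the tensor product over $R$ of the analogous modules for the single pages, and $a$ is the sum of the numbers of loops on the pages. So we fix a page $P$ and put $n_i=N_P-\eps_P(x_i)$. The $i$-th tensor product is then taken over $T_{n_i}$, acting on the strands that cross level $i$.

For $0\le c\le n_i$ with $c\equiv n_i\pmod 2$, let $\iota_c$ be the ordinary $(c,n_i)$-diagram with $c$ vertical arcs and with the remaining south nodes joined in adjacent pairs. Let $\pi_c$ be its reflection in a horizontal line, multiplied by $\delta^{-(n_i-c)/2}$. Then $\iota_c\pi_c=1$. We omit $i$ from the notation.

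Let $Z$ be any drawing on $P$ of the arcs of $D$, together with some loops, that crosses each level $i$ transversally in $c_i\le n_i$ points. Cut it along the levels into pieces $Z_0,\dots,Z_k$. We regard each piece as a multiple of an ordinary diagram, the ends of the marks serving as outermost nodes. Define
\[
[Z]=Z_0\iota_{c_1}\otimes\pi_{c_1}Z_1\iota_{c_2}\otimes\cdots\otimes\pi_{c_k}Z_k ,
\]
where $\iota$ and $\pi$ are attached to the crossing points only. A slicing gives such a drawing with $c_i=n_i$ for all $i$, and in that case $[Z]$ is the factor of $Y_0\otimes\cdots\otimes Y_k$ belonging to $P$.

If $f$ is an ordinary $(c,c')$-diagram with $c,c'\le n_i$ of the parity of $n_i$, then $\pi_cf\iota_{c'}\in T_{n_i}$. At the $i$-th tensor sign we therefore have
\[
Xf\iota_{c'}\otimes\pi_{c'}X'
=X\iota_c(\pi_cf\iota_{c'})\otimes\pi_{c'}X'
=X\iota_c\otimes\pi_cfX' .
\]
Consequently, an arc of a piece that joins two adjacent crossing points of one level can be pushed through that level without changing $[Z]$. This lowers $\sum c_i$, so after finitely many steps no such arc remains. At that stage no arc of a piece joins two crossing points of the same level, because an innermost one would join adjacent points. Every curve then crosses the levels monotonically. So the loops miss the levels, and the arcs form a taut drawing $Z^\circ$. If $Z$ has $l$ loops, we obtain $\delta^{-l}[Z]=[Z^\circ]$, which depends only on $D$.

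\emph{Invariance under exchanges.} Let $x,y$ be unlinked marks of consecutive heights, on the spines of $s$ and $t$. Then $m_{st}=2$. Put the two marks at the same height and draw the pages tautly. On each page $P$ their common level meets at most $N_P-\eps_P(x)-\eps_P(y)$ arcs. This follows from (W) if $P$ contains at most one of the marks, and from the definition of linking if it contains both. Add circles as in Lemma~\ref{exist}. We obtain slicings
\[
\cdots Y\,D_s\,1\,D_t\,Y'\cdots\qquad\text{and}\qquad\cdots Y\,D_t\,1\,D_s\,Y'\cdots
\]
of the two concrete diagrams, which agree elsewhere and have the same $a$. Since $b_sb_t=b_tb_s$, they give the same value in \eqref{defpsi}.

Thus $\Psi$ is well defined. Stacking two slicings shows that it is multiplicative, and clearly $\Psi(D_s)=b_s$. By Lemma~\ref{local} it vanishes on the relations (r1)--(r3), because $\delta$ is invertible in $R$.
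\end{proof}

\section{The algebra isomorphism}\label{sec:iso}

By Lemma~\ref{local} there is a homomorphism of $\Zd$-algebras
\[
\theta:\TL(\Gamma)\longrightarrow\DG,\qquad b_s\longmapsto D_s .
\]
For $w\in\FC(\Gamma)$, the element $D_w=D_{\mathbf w}\in\PG$ does not depend on the reduced expression $\mathbf w$, by Lemma~\ref{free}.

\begin{Lemma}\label{noloop}
Stacking the simple diagrams along an unobstructed word creates no loop. Hence $D_w$ is a diagram for every $w\in\FC(\Gamma)$.
\end{Lemma}

\begin{proof}
The $N$ vertical strands of a page divide it into columns $0,\dots,N$. An occurrence of $p_i$, with $1\le i\le N-1$, interrupts column $i$ and opens a corridor between columns $i-1$ and $i+1$. An occurrence of $p_0$ or $p_N$ interrupts column $0$ or $N$ and opens a corridor from the next column to the side. Call the parts into which the columns are cut \emph{cells}.

Suppose that there is a loop, and take an innermost one. It bounds a disc that contains no other curve and misses the boundary of the page. This disc is a union of cells and corridors. Each of its cells lies between two successive occurrences of some $p_i$ with $1\le i\le N-1$, and each of its corridors joins two such cells. The graph formed by these cells and corridors is a deformation retract of the disc, so it is a finite tree. Hence some cell meets at most one corridor.

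Thus two successive occurrences of some $p_i\notin C$ enclose at most one letter adjacent to $p_i$. Commutations produce a factor $p_ip_i$ or $p_ip_{i\pm1}p_i$. The edges at $p_i$ are unlabeled, so the word is obstructed.
\end{proof}

\begin{Proposition}\label{bij}
The map $w\mapsto D_w$ is a bijection from $\FC(\Gamma)$ to the set of admissible diagrams.
\end{Proposition}

\begin{proof}
The map is injective because $\Psi(D_w)=b_w$. Let $k$ be the number of occurrences in $w$ of letters of $C$, which is the number of marks of $D_w$. If $D_w$ were not admissible, it would be equal in $\DG$ to a combination of diagrams with fewer than $k$ marks. Apply $\Psi$. By \eqref{defpsi} and Remark~\ref{letters}, $b_w$ would be an $R$-combination of basis elements with fewer than $k$ letters from $C$, contrary to Theorem~\ref{graham}.

Conversely, let $D$ be admissible. By Lemma~\ref{exist} there is a word $\mathbf u$ with $D_{\mathbf u}=\delta^aD$ in $\PG$ for some $a\ge0$. Choose a shortest one, and suppose that it is obstructed. By Lemma~\ref{free} we may assume that the obstructing factor occurs in $\mathbf u$ itself. If this factor has no letter in $C$, the same lemma gives a shorter word. Otherwise the factor is $psp$, $ss$, $sps$ or $[s,t]_{m_{st}}$, with $s,t\in C$ and $p\notin C$. Caps and closing arcs survive stacking, so one of (r1)--(r3) applies to $D$. Both cases are impossible. Hence $\mathbf u$ is a reduced expression of some $w\in\FC(\Gamma)$, and $D=D_w$ by Lemma~\ref{noloop}.
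\end{proof}

\begin{Theorem}\label{main}
For every Coxeter graph $\Gamma$ and every core $C$, the map $\theta:\TL(\Gamma)\to\DG$ is an isomorphism of $\Zd$-algebras. The admissible diagrams form a basis of $\DG$, and $\theta$ maps the monomial basis bijectively onto it.
\end{Theorem}

\begin{proof}
By Proposition~\ref{psi}, $\Psi\circ\theta$ is the natural map $\TL(\Gamma)\to\TL_R(\Gamma)$. This map is injective by Theorem~\ref{graham}, and so is $\theta$. By Proposition~\ref{bij}, $\theta$ maps the monomial basis bijectively onto the admissible diagrams. These span $\DG$ by Proposition~\ref{span}.
\end{proof}

\begin{Remark}
The theorem is strongest for the smallest core. For $C=S$ the diagrams are heaps and one recovers Theorem~\ref{graham}; for an affine graph one can take $|C|\le4$, whatever the rank. In types $\widetilde D$ and $\widetilde B$ our pictures differ from the decorated ones of \cite{BFS}. Their theorem and ours together identify the two algebras and the two sets of admissible diagrams.
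\end{Remark}

\section{Trees and the exceptional affine types}\label{sec:affine}

In this section $\Gamma$ is a tree and $C$ is its set of singular vertices.

\subsection{Vertical positions}
The \emph{pattern} of a diagram is the isotopy class of its system of arcs in the book. It records the number of marks on each spine and the matchings, but not the relative heights of marks on different spines.

\begin{Proposition}\label{heights}
Admissible diagrams are determined by their patterns if and only if no page of width at least $2$ joins two spines, that is, if and only if $C$ is empty or induces a connected subgraph.
\end{Proposition}

\begin{proof}
If there is no such page, linked marks lie on a common spine or on a common page of width $1$. In both cases the pattern determines their order, so it determines $\prec$.

Now let a page $P$ of width $N\ge2$ join the spines of $s=p_0$ and $t=p_N$. If $m_{su}\ge4$ for some $u$, put $\mathbf x=u$. Otherwise put $\mathbf x=uu'$, where $u,u'$ are distinct neighbors of $s$ other than $p_1$. Define $\mathbf y$ in the same way at $t$, and set
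\[
\alpha=s\,\mathbf x\,s,\qquad \beta=p_2\cdots p_{N-1}\,t\,\mathbf y\,t\,p_{N-1}\cdots p_2 .
\]
Consider the words $p_1\alpha p_1\beta p_1$ and $p_1\beta p_1\alpha p_1$. Two successive occurrences of a letter enclose at least two letters adjacent to it, except in a factor $sus$ with $m_{su}\ge4$ and in its analogue at $t$. As $u$ occurs only once, both words are unobstructed. Their subwords in $s$ and $p_1$ differ, so they give distinct admissible diagrams.

Since $\Gamma$ is a tree, at most one of $\alpha,\beta$ acts on any page other than $P$, and there the two matchings agree. On $P$, the word $p_1\alpha p_1$ gives $E_1$ together with two nested arcs joining the four ends on the left side. The word $p_1\beta p_1$ gives $E_1$ together with two nested arcs on the right side. So both of our words give $E_1$ with both pairs of nested arcs, and the patterns coincide.
\end{proof}

Among affine trees, therefore, vertical positions matter only in types $\widetilde B$, $\widetilde C$ and $\widetilde D$. In type $\widetilde D$ the two words above are pseudo zigzags, which are distinguished in \cite{BFS} by the order of their strips.

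\subsection{Star-shaped graphs}
For $d\ge3$, let $\Gamma(N_1,\dots,N_d)$ be the unlabeled tree with a central vertex $s$ and $d$ legs, the $i$-th having $N_i-1\ge1$ further vertices. Thus $\widetilde E_6=\Gamma(3,3,3)$, $\widetilde E_7=\Gamma(2,4,4)$ and $\widetilde E_8=\Gamma(2,3,6)$. The book has one spine and $d$ pages, and relation (r3) does not occur.

\begin{Corollary}\label{dyck}
The admissible diagrams with $k$ marks, and hence the fully commutative elements with $k$ occurrences of $s$, are in bijection with the $d$-tuples $(\gamma_1,\dots,\gamma_d)$ such that:
\begin{enumerate}
\item $\gamma_i$ is a Dyck path with $2N_i+2k$ steps and height at most $N_i$;
\item $\gamma_i$ has no peak at the positions $N_i+2j-1$, for $1\le j\le k$;
\item for each $1\le j<k$, at most $d-2$ of the paths $\gamma_i$ have a peak at position $N_i+2j$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Starting from the free side of page $i$, read along the north face, down the spine and back along the south face. Step up at the first endpoint of each arc and down at the second. The height at position $N_i+2j-1$ is $c_P(x_j)$, so by parity (W) is equivalent to the bound in (1). Peaks are arcs joining consecutive points. Hence (2) is (A1) and (3) is (A2).
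\end{proof}

\begin{Example}
Summing over $k$ gives $8+27+13=48$ diagrams in type $D_4$ and $50+243+255+96+18=662$ in type $E_6$, in agreement with \cite{Stem2}.

A stretch of $\gamma_i$ without peaks has at most $2N_i$ steps. So among any $N_i$ successive gaps, one is closed on page $i$. For $d=3$ each gap is closed on at most one page, and we meet the pinwheel scheduling problem \cite{Pin}. For $k\ge6$ the closing pages must repeat, up to shift and relabeling, in the order $1,2,3$ in type $\widetilde E_6$ and in the order $1,2,1,3$ in type $\widetilde E_7$.
\end{Example}

For these graphs, condition (W) only selects a subalgebra of a purely topological algebra.

\begin{Corollary}
For $\Gamma=\Gamma(N_1,\dots,N_d)$, let $\mathbb S$ be the algebra of all patterns, without condition \textup{(W)}, modulo \textup{(r1)} and \textup{(r2)}. Then the natural map $\TL(\Gamma)\to\mathbb S$ is injective.
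\end{Corollary}

\begin{proof}
The relations are local, so their span is already an ideal. Suppose that a combination of admissible diagrams is a combination of relations. Only finitely many patterns are involved. On both faces of each page add $2M$ nodes next to the free side, joined in adjacent pairs. For large $M$, all these patterns become diagrams for $\Gamma(N_1+2M,\dots,N_d+2M)$. Relations go to relations, and distinct admissible diagrams go to distinct admissible diagrams. By Theorem~\ref{main} the combination is zero.
\end{proof}

\subsection{Types $\widetilde F_4$ and $\widetilde G_2$}
Here the book is a rectangle with two spines, joined by a page of width $1$. Condition (A2) says that the marks alternate between the two spines, and (A1) forbids caps.

In type $\widetilde F_4$ the outer pages have widths $3$ and $2$. Condition (A3) says that the two gaps formed by four successive marks are never both closed on the outer pages. In type $\widetilde G_2$ there is one outer page, of width $2$. Condition (A3) says that the two gaps formed along this page by six successive marks are never both closed on it.

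\section{Further developments}\label{sec:further}

Biagioli, Fatabbi and Sasso \cite{BFS} propose to use diagrams to describe canonical bases and to construct Jones traces in affine types. Theorem~\ref{main} provides diagrams in every affine type, but we do not solve these problems here. We show instead that traces, unlike diagrams, cannot exist for all graphs.

Extend scalars to $\mathcal A=\mathbb Z[v^{\pm1}]$, with $\delta=v+v^{-1}$. Put $\tilde t_s=b_s-v^{-1}$, and for $w\in\FC(\Gamma)$ let $\tilde t_w$ be the corresponding product along a reduced expression. Following Green \cite[Hypothesis 2.2]{GreenTrace}, $\Gamma$ has \emph{Property B} if $\TL(\Gamma)$ has a symmetric $\mathcal A$-bilinear form for which left multiplication by each $\tilde t_s$ is self-adjoint and, modulo $v^{-1}\mathbb Z[v^{-1}]$,
\[
\langle\tilde t_w,\tilde t_{w'}\rangle\equiv
\begin{cases}1&\text{if }w=w',\\0&\text{otherwise.}\end{cases}
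\]
A generalized Jones trace comes by definition from such a form. Green conjectured in \cite[\S2]{GreenTrace} that every Coxeter graph has Property B.

\begin{Proposition}
Let $\Gamma$ be the unlabeled graph with vertices $u_1,\dots,u_6,r,r',s$, whose edges are $sr$ and $u_ir$, $u_ir'$ for $1\le i\le6$. Then $\Gamma$ does not have Property B.
\end{Proposition}

\begin{proof}
Suppose that a form exists. Put
\[
e=b_{u_1}\cdots b_{u_6},\qquad X=e\,\tilde t_r\tilde t_{r'}\,e\,b_s,\qquad Y=e\,b_s .
\]
Expand each factor $b_q$ as $\tilde t_q+v^{-1}$. All the resulting words are unobstructed: only the $u_i$ can be repeated, and their two occurrences enclose both $r$ and $r'$. Hence $X$ and $Y$ are two different elements $\tilde t_w$, plus combinations of such elements with coefficients in $v^{-1}\mathbb Z[v^{-1}]$. It follows that $\langle X,Y\rangle\equiv0$ and $\langle Y,Y\rangle\equiv1$.

For adjacent vertices $q,q'$ we have $b_q\tilde t_{q'}b_q=(1-v^{-1}\delta)b_q=-v^{-2}b_q$. Taking $q=u_1$ gives $e\,\tilde t_{r'}e=-v^{-2}\delta^5e$. Since $b_s$ commutes with $e$ and with $\tilde t_{r'}$, we get
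\[
b_sX=e\,(b_s\tilde t_rb_s)\,\tilde t_{r'}\,e=v^{-4}\delta^5Y,\qquad b_sY=\delta Y .
\]
The equality $\langle b_sX,Y\rangle=\langle X,b_sY\rangle$ now gives $\langle X,Y\rangle=(1+v^{-2})^4\langle Y,Y\rangle\equiv1$, a contradiction.
\end{proof}

It remains to determine which graphs have Property B. In affine types, a natural way to look for the trace is to glue the north and south faces of the book.

\begin{thebibliography}{99}

\bibitem{BCF} R. Biagioli, G. Calussi and G. Fatabbi, \emph{Heaps reduction, decorated diagrams, and the affine Temperley--Lieb algebra of type $C$}, arXiv:2203.08530.

\bibitem{BCS} R. Biagioli, L. Costantini and E. Sasso, \emph{Star and weak star irreducible fully commutative elements in Coxeter groups of affine types $\widetilde B$ and $\widetilde D$}, arXiv:2508.08388.

\bibitem{BFS} R. Biagioli, G. Fatabbi and E. Sasso, \emph{Diagrammatic representations of generalized Temperley--Lieb algebras of affine types $\widetilde D$ and $\widetilde B$}, arXiv:2212.11588.

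\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem{tD} T. tom Dieck, \emph{Bridges with pillars: a graphical calculus of knot algebra}, Topology Appl. 78 (1997).

\bibitem{Dunwoody} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{Ernst} D. C. Ernst, \emph{Diagram calculus for a type affine $C$ Temperley--Lieb algebra, I and II}, J. Pure Appl. Algebra 216 (2012) and 222 (2018).

\bibitem{FG} C. K. Fan and R. M. Green, \emph{On the affine Temperley--Lieb algebras}, J. London Math. Soc. 60 (1999).

\bibitem{Ford} S. I. Ford, \emph{Diagrammatic representations of finitely-generated generalized Temperley--Lieb algebras}, M.A. thesis, University of California, Santa Barbara, 2019.

\bibitem{Graham} J. J. Graham, \emph{Modular representations of Hecke algebras and related algebras}, Ph.D. thesis, University of Sydney, 1995.

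\bibitem{GreenBD} R. M. Green, \emph{Generalized Temperley--Lieb algebras and decorated tangles}, J. Knot Theory Ramifications 7 (1998).

\bibitem{GreenH} R. M. Green, \emph{Cellular algebras arising from Hecke algebras of type $H_n$}, Math. Z. 229 (1998).

\bibitem{GreenStar} R. M. Green, \emph{Star reducible Coxeter groups}, Glasg. Math. J. 48 (2006).

\bibitem{GreenTrace} R. M. Green, \emph{Generalized Jones traces and Kazhdan--Lusztig bases}, J. Pure Appl. Algebra 211 (2007).

\bibitem{GreenE} R. M. Green, \emph{On the Markov trace for Temperley--Lieb algebras of type $E_n$}, J. Knot Theory Ramifications 18 (2009).

\bibitem{Pin} R. Holte, A. Mok, L. Rosier, I. Tulchinsky and D. Varvel, \emph{The pinwheel: a real-time scheduling problem}, Proc. 22nd Hawaii Int. Conf. on System Sciences, 1989.

\bibitem{Jones} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983).

\bibitem{Kauffman} L. H. Kauffman, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990).

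\bibitem{Martin} P. P. Martin, \emph{Representations of graph Temperley--Lieb algebras}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem{Stem1} J. R. Stembridge, \emph{On the fully commutative elements of Coxeter groups}, J. Algebraic Combin. 5 (1996).

\bibitem{Stem2} J. R. Stembridge, \emph{The enumeration of fully commutative elements of Coxeter groups}, J. Algebraic Combin. 7 (1998).

\bibitem{TL} H. N. V. Temperley and E. H. Lieb, \emph{Relations between the ``percolation'' and ``colouring'' problem and other graph-theoretical problems associated with regular planar lattices}, Proc. Roy. Soc. London Ser. A 322 (1971).

\end{thebibliography}

\end{document}
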